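\documentclass[11pt,a4paper]{article}
\usepackage{jcappub}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}

\title{Mapping the galactic gravitational wave background with the four-point function of LISA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
At the frequencies of the galactic Stochastic Gravitational Wave Background (SGWB), the two-point function of LISA measures, at leading order, only fourteen combinations of multipoles. We show that this limit disappears once the discreteness of the sources is used. For a Poisson population of monochromatic binaries, the product of LISA data at four distinct times with $t_1+t_3=t_2+t_4$ is an interferometric visibility. Its baseline reaches 4~AU, and its mean receives no contribution from the noise or from a Gaussian extragalactic background. We consider two applications. The first is the reconstruction of the galaxy map. We prove that one narrow frequency band determines every multipole of the sky distribution of squared source fluxes, and we bound the errors, including all non-Gaussian terms. In a ten-year benchmark with binaries of individual signal-to-noise ratio two, the odd-parity part of the map and the part with $|m|\geq5$ are measured, in a chosen direction on the ecliptic, to within about $6\%$ and $15\%$ of the sky total. The second is the separation of the galactic and extragalactic signals. We prove that the higher cumulants determine the ordinary galactic intensity map, including its isotropic part, with no angular or spectral template. This last result establishes identifiability and comes without an error forecast.
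}

\begin{document}
\maketitle

\section{Introduction}\label{sec:intro}

Ground-based interferometers have observed Gravitational Waves (GWs) since 2015 \cite{LIGO}. The space missions LISA \cite{LISA} and Taiji \cite{Taiji} will extend these observations to the millihertz band. Most galactic binaries in this band will be too faint to be resolved. Their superposition forms an anisotropic Stochastic Gravitational Wave Background (SGWB), which lies on top of a nearly isotropic extragalactic one.

The anisotropy can be measured through the annual modulation of the covariance of the data \cite{Cornish01}. In the long-wavelength limit this covariance depends only on the multipoles $\ell=0,2,4$, and only fourteen combinations of these fifteen coefficients are measurable \cite{SetoCooray}. The other multipoles are suppressed by powers of $f/f_*$, with $f_*\simeq19$~mHz \cite{KudohTaruya,Bartolo}. Map-making methods \cite{Contaldi,Banagiri} inherit this limit. A resolution of $\ell\sim15$ is reached only for a loud signal extending to $0.1$~Hz \cite{Contaldi}, far above the galactic band.

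Mentasti, Contaldi and Peloso \cite{MCP} studied the problem in the time-frequency domain, for LISA alone and together with Taiji. They found that the harmonic coefficients of a realistic galactic signal are poorly constrained in both cases. They also found that the galactic and extragalactic amplitudes can be separated if the morphology and both spectra are known. Later work has used templates built from galactic models \cite{Criswell} or from the resolved binaries \cite{JiangHuang}, and has computed the foreground covariance of a network \cite{Du}. With a disc and bulge model, Mathur and Cornish \cite{MathurCornish} constrain the disc parameters at the $10\%$ level, while the bulge remains unconstrained.

These analyses describe the foreground by its two-point function, in which the orbital Doppler phase cancels. However, each binary stays coherent for years, and the Doppler phase survives in the four-point function. Here we use this fact to obtain three results for LISA alone.
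\begin{enumerate}
\item The four-point function provides visibilities on baselines of up to 4~AU, compared with $0.68$~AU for LISA--Taiji. Their estimator is unbiased without a noise model.
\item These visibilities determine all multipoles of the map of squared source fluxes, with no suppression by $f/f_*$. We bound the errors explicitly in sectors where the long-wavelength two-point function has no response.
\item The cumulants of order four and higher determine the intensity map considered in \cite{MCP}. The galactic and extragalactic signals are therefore separable in each frequency band without templates.
\end{enumerate}

Several ingredients have precedents. Doppler demodulation is a standard way to locate individual binaries \cite{Hellings,CornishLarson}. The closest proposal is the tomography of Mohanty and Nayak \cite{MohantyNayak}, which is linear in the data, keeps only the Doppler modulation, and reconstructs the individual sources smoothed by a point spread function. We instead estimate the mean sky of a population whose members need not be detectable. Departures of the foreground from Gaussianity were studied in \cite{RacineCutler,Buscicchio}. Seto \cite{Seto09} used fourth-order correlations of four detectors to isolate a background of bursts from Gaussian signals and noise, and other GW four-point functions appear in \cite{Kuntz,Ciprini}. The use of fourth cumulants to enlarge an aperture comes from array processing \cite{DoganMendel}.

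Section~\ref{sec:sgwb} defines the source model and the two sky maps. Section~\ref{sec:detector} introduces the estimator, with its mean and variance. Section~\ref{sec:map} treats the reconstruction of the map, and section~\ref{sec:separation} the separation of the two backgrounds. Section~\ref{sec:conclusions} discusses the results and their limitations. The longer computations are in three appendices.

\section{The background of unresolved binaries}\label{sec:sgwb}

We use ecliptic coordinates $\hat n=(\theta,\phi)$ for the direction to a source, set the speed of light to one, and consider a narrow band $[f,f+B)$. A binary of amplitude $a$, frequency $f_s$ and phase $\varphi_0$ produces the complex strain
\begin{equation}
a\,e^{2\pi i f_s(t+\hat n\cdot\vec x)+i\varphi_0}\sum_{\lambda=R,L}h_\lambda\,\vec\epsilon_\lambda\otimes\vec\epsilon_\lambda\,,\qquad
h_R=x^2e^{2i\psi}\,,\quad h_L=(1-x)^2e^{-2i\psi}\,.
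\end{equation}
Here $\vec\epsilon_\lambda=(\hat\theta+i\lambda\hat\phi)/\sqrt2$, with $\lambda=\pm1$ for $R,L$. The angle $\psi$ is the polarization angle, and $x=(1+\cos\iota)/2$ encodes the inclination.

We assume that the binaries form a Poisson process with mean measure $d\Pi$. The variables $f_s$, $\varphi_0$, $\psi$ and $x$ are uniformly distributed, independently of each other and of $(a,\hat n)$. The joint distribution of $(a,\hat n)$ is arbitrary, except that $a$ is bounded and $\hat n$ has a density. The loud binaries are taken to have been removed. We write $\E$ for the average over $x$ and $\psi$, and define
\begin{equation}
c_1=\E|h_\lambda|^4=\frac19\,,\qquad c_2=\E|h_Rh_L|^2=\frac1{630}\,,\qquad H=|h_R|^2+|h_L|^2\,,\qquad \E H=\frac25\,.
\end{equation}

The population defines two maps,
\begin{equation}
I(\hat n)\,d^2\hat n=\int_{d^2\hat n}d\Pi\,a^2\,,\qquad W(\hat n)\,d^2\hat n=\int_{d^2\hat n}d\Pi\,a^4\,.
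\end{equation}
The first is the usual intensity. In the notation of \cite{MCP}, $I\propto\Omega_G\sum_{\ell m}\delta^{GW}_{\ell m}Y_{\ell m}$. The second weights each binary by its squared flux. If the flux-weighted mean flux $W/I$ does not depend on direction, both maps have the same relative multipoles $\delta^{GW}_{\ell m}$. We do not assume this, and we recover $I$ separately in section~\ref{sec:separation}.

\section{The four-point function of a space-based detector}\label{sec:detector}

We take $B=N_t/T_s$, with $T_s=1$~yr and $N_t=365$. The complex envelope of the data in the band is sampled at $t_j=j/B$. An observation of $N_y$ years, $T=N_yT_s$, gives $N=N_yN_t$ samples. The constellation is at $\vec x_j=R(\cos\alpha_j,\sin\alpha_j,0)$, where $\alpha_j=2\pi t_j/T_s$ and $R=1$~AU.

After undoing the cartwheel rotation, we combine the $A$ and $E$ channels into $z_O=(z_A+iOz_E)/\sqrt2$, with $O=\pm1$. The data are a sum over binaries plus noise, $z=\sum y+n$, where
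\begin{equation}\label{waveform}
y_{Oj}=a\,e^{i(\varphi_0+\vartheta j)}\,u_O(\chi_j)\,e^{i\kappa\sin\theta\cos\chi_j}\,,\qquad \chi_j=\alpha_j-\phi\,,\qquad \kappa=2\pi fR\simeq3.135\,\frac{f}{\rm mHz}\,.
\end{equation}
The angle $\vartheta=2\pi(f_s-f)/B$ is uniform on $[0,2\pi)$. The long-wavelength antenna pattern $u_O$ is given in appendix~\ref{app:antenna}. The term $n$ contains the instrumental noise and the extragalactic background. It has zero mean and is independent of the binaries. Its samples are mutually independent, as for Gaussian noise that is flat across the band, and its level may vary arbitrarily in time.

This narrow-band model neglects the variation of $\kappa$ across the band. It also neglects leakage at the band edges, which concerns a fraction of about $2(\kappa+2)/N_t$ of the binaries. Since $\kappa\ll N_t$, the daily grid resolves the orbital modulation, and we treat the orbital phases as continuous variables.

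\subsection{Expectation value}

A joint cumulant of Poisson sums is the integral over $d\Pi$ of the corresponding single-source product \cite{Kingman}. The average over $\varphi_0$ removes products with unequal numbers of $y$ and $y^*$. The average over $\vartheta$ removes those whose time indices do not balance. At second order this gives
\begin{equation}\label{twopoint}
\langle z_jz_k^\dagger\rangle=\delta_{jk}\left(\int d^2\hat n\,I(\hat n)\,\E\big[u(\chi_j)u^\dagger(\chi_j)\big]+\langle n_jn_j^\dagger\rangle\right).
\end{equation}
The Doppler phase has cancelled. The remaining kernel is an even polynomial of degree four in $\hat n$, which is the origin of the limit found in \cite{SetoCooray}.

Now take four \emph{distinct} indices with $j_1+j_3=j_2+j_4$, and abbreviate $z_r=z_{O_rj_r}$. In the product $z_1z_2^*z_3z_4^*$ each noise sample occurs at most once, so every term containing noise has zero mean. The products of two-point functions vanish by \eqref{twopoint}. Only the fourth cumulant of the binaries is left:
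\begin{equation}\label{fourpoint}
\langle z_1z_2^*z_3z_4^*\rangle=V[W]\equiv\int d^2\hat n\,W(\hat n)\,V_{\hat n}\,,\qquad
V_{\hat n}=\E\big[u_1u_2^*u_3u_4^*\big]\,e^{2\pi if\,\hat n\cdot\vec b}\,,
\end{equation}
where $\vec b=\vec x_{j_1}-\vec x_{j_2}+\vec x_{j_3}-\vec x_{j_4}$. This step does not require the noise to be Gaussian. Writing the four orbital phases as $\alpha_{j_1},\alpha_{j_3}=\alpha\pm\beta$ and $\alpha_{j_2},\alpha_{j_4}=\alpha\pm\beta'$, we find
\begin{equation}\label{baseline}
\vec b=2R\,(\cos\beta-\cos\beta')\,(\cos\alpha,\sin\alpha,0)\,.
\end{equation}
At a single frequency, the baselines fill a disc of radius 4~AU.

\subsection{Estimator and variance}

The visibility has sixteen channel components and depends on three independent orbital phases. We denote by $(w,w')$ the sum of $w^*w'$ over the components, averaged over these phases. Let $\hat V$ be the average of $z_1z_2^*z_3z_4^*$ over all quadruples with the same orbital phases. For any filter $w$, we define
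\begin{equation}\label{estimator}
\hat X[w]=(w,\hat V)\,,\qquad\langle\hat X[w]\rangle=\int d^2\hat n\,W(\hat n)\,(w,V_{\hat n})\,.
\end{equation}

For given orbital phases, the year labels $Y_r$ of the four samples satisfy $Y_1+Y_3-Y_2-Y_4=d$ for a fixed $d\in\{0,\pm1\}$. There are $(2N_y^3+N_y)/3$ solutions for $d=0$, and $2(N_y^3-N_y)/3$ otherwise. Neglecting the fraction $O(1/N)$ with coincident times, the effective number of quadruples is thus at least
\begin{equation}
N_q=\tfrac23N^3\left(1-N_y^{-2}\right).
\end{equation}

To compute errors we take the noise to be circular Gaussian. Let $\sigma^2$ be the largest eigenvalue of the covariance \eqref{twopoint} during the observation. With $\|y\|^2=\sum_{Oj}|y_{Oj}|^2$, define
\begin{equation}
\eta_k=\frac1{\sigma^{2k}}\max_j\left\|\int d\Pi\,\|y\|^{2k-2}\,y_jy_j^\dagger\right\|\,,
\end{equation}
where the matrix norm is the largest eigenvalue. Thus $\eta_1\leq1$ is the peak galactic power in units of $\sigma^2$, and the higher $\eta_k$ carry powers of the single-source signal-to-noise ratio (SNR). Appendix~\ref{app:variance} shows that, for any sky and any filter,
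\begin{equation}\label{variance}
{\rm Var}\,\hat X[w]\leq\Lambda\,\sigma^8\,\frac{(w,w)}{N_q}\,,\qquad
\Lambda=4+20\,\eta_2+9\,\eta_2^2+8\,(1+\eta_1)\,\eta_3+\eta_4\,.
\end{equation}
The first term of $\Lambda$ is the Gaussian contribution. The others account for the discreteness of the foreground, including the Poisson fluctuations of the source counts.

\section{Reconstructing the map}\label{sec:map}

\subsection{Uniqueness}\label{sec:unique}

All baselines lie in the ecliptic, so the Doppler phase alone cannot tell north from south \cite{CornishLarson}. The antenna pattern also changes together with the baseline, so \eqref{fourpoint} is not a plain Fourier transform. We now show that, in spite of this, it can be inverted.

We prove a slightly more general statement, which is needed in section~\ref{sec:separation}. Let $\mathcal R>0$ be the annual mean of $\sum_O|u_O|^2$, given in \eqref{Rmean}. For $\gamma=1$ or $\gamma=1/\mathcal R$, define
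\begin{equation}
V^\gamma[P]=\int d^2\hat n\,P(\hat n)\,G\,e^{2\pi if\,\hat n\cdot\vec b}\,,\qquad G=\E\big[\gamma\,u_1u_2^*u_3u_4^*\big]\,.
\end{equation}
\emph{For any $\kappa>0$ and any integrable function $P$, if $V^\gamma[P]$ vanishes for all orbital phases, then $P=0$ almost everywhere.} The component with all four $O_r=+1$ is sufficient.

The idea is that a one-parameter family of quadruples shares each baseline, and that $G$ is a polynomial along this family. Write $u_+(\chi)=\sum_{q=-2}^2U_qe^{iq\chi}$, with $U_q$ given in \eqref{Uq}, and set $\chi=\alpha-\phi$. The product $u_1u_3$ is even in $\beta$, and is a polynomial in $\xi=\cos\beta$:
\begin{equation}
u_+(\chi+\beta)\,u_+(\chi-\beta)=16\,U_2U_{-2}\,\xi^4+8\left(U_2U_{-1}e^{i\chi}+U_1U_{-2}e^{-i\chi}\right)\xi^3+O(\xi^2)\,.
\end{equation}
The same expression gives $u_2u_4$ in terms of $\zeta=\cos\beta'$. We set $\xi=\zeta+v$. By \eqref{baseline}, the phase becomes $\vec k\cdot\hat n$ with $\vec k=2\kappa v(\cos\alpha,\sin\alpha,0)$, which does not depend on $\zeta$. The antenna factor becomes
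\begin{equation}\label{Gpoly}
G=256\left[\mathcal A(\theta)\,\zeta^8+\big(4v\,\mathcal A(\theta)+\mathcal B(\theta)\cos\chi\big)\,\zeta^7\right]+O(\zeta^6)\,,
\end{equation}
where
\begin{equation}
\mathcal A=\E\big[\gamma\,|U_2U_{-2}|^2\big]\,,\qquad
\mathcal B=\E\big[\gamma\,(U_2U_{-1}+U_1U_{-2})\,U_2^*U_{-2}^*\big]\,.
\end{equation}
No term in $\sin\chi$ appears, because $\psi\to-\psi$ conjugates every $U_q$ and leaves $\gamma$ unchanged, so each of these averages is real.

We need three properties of these functions.
\begin{itemize}
\item The map $\theta\to\pi-\theta$, $h_R\leftrightarrow h_L$ sends $U_q\to(-1)^qU_q$. It preserves $\gamma$ and the distribution of orientations. Hence $\mathcal A$ is even under reflection in the ecliptic, and $\mathcal B$ is odd.
\item $\mathcal A>0$, since $U_2U_{-2}$ vanishes only for a set of orientations of measure zero.
\item $\mathcal B/\sin\theta$ is bounded and analytic in $\theta$. As $\theta\to0$, eq.~\eqref{Uq} gives $U_2U_{-2}\to\frac9{256}h_Rh_L$ and $U_2U_{-1}+U_1U_{-2}\simeq\frac{3\sqrt3}{64}\,\theta\,h_Rh_L$. Hence $\mathcal B$ is not identically zero, and its zeros are isolated.
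\end{itemize}

Suppose that $V^\gamma[P]=0$. At fixed $\alpha$ and $|v|<2$, the variable $\zeta$ ranges over an interval of length $2-|v|$. The coefficient of each power of $\zeta$ must therefore vanish separately. The coefficient of $\zeta^8$ gives
\begin{equation}
\int d^2\hat n\,P\,\mathcal A\,e^{i\vec k\cdot\hat n}=0\qquad\text{for }|\vec k|<4\kappa\,.
\end{equation}
The left side is the Fourier transform of the projection of $P\mathcal A$ onto the unit disc in the ecliptic plane. It is an entire function of $\vec k$, so it vanishes everywhere, and so does the projection. As $\mathcal A$ is even and positive, this means
\begin{equation}\label{oddP}
P(\theta,\phi)+P(\pi-\theta,\phi)=0\,.
\end{equation}

The coefficient of $\zeta^7$ then reduces to $\int d^2\hat n\,P\mathcal B\cos\chi\,e^{i\vec k\cdot\hat n}=0$. Since $\vec k\cdot\hat n=2\kappa v\sin\theta\cos\chi$, this says that
\begin{equation}
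\frac{\partial}{\partial v}\int d^2\hat n\,P\,\frac{\mathcal B}{\sin\theta}\,e^{i\vec k\cdot\hat n}=0\,.
\end{equation}
The integral is constant on every diameter of the disc $|\vec k|<4\kappa$. By analyticity it is constant on the whole plane, and by the Riemann--Lebesgue lemma it is zero. The projection of $P\mathcal B/\sin\theta$ thus vanishes. Both $P$ and $\mathcal B$ are odd, so the two hemispheres add and $P\mathcal B=0$. We conclude that $P=0$ almost everywhere.

For $\gamma=1$, this shows that the four-point function determines $W$. In particular, the matrix
\begin{equation}\label{Fmatrix}
\mathcal F_{\ell m,\ell'm'}=\big(V[Y_{\ell m}],V[Y_{\ell'm'}]\big)\,,\qquad \ell,\ell'\leq\ell_{\max}\,,
\end{equation}
is positive definite for every $\ell_{\max}$. For a map limited to $\ell\leq\ell_{\max}$, applying $\mathcal F^{-1}$ to the quantities $\hat X[V[Y_{\ell m}]]$ gives unbiased estimates of all its multipoles. Their covariance is at most $\Lambda\sigma^8\mathcal F^{-1}/N_q$. The corresponding long-wavelength two-point matrix has rank fourteen for every $\ell_{\max}\geq4$.

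\subsection{Forecast errors}\label{sec:forecast}

Uniqueness would be of little use if the new modes were very weakly measured. We therefore bound the errors for two filters that respond only to such modes. Neither requires a truncation in $\ell$.

Let $\hat n_0$ be a direction on the ecliptic, for example the one nearest to the galactic centre, which is about $6^\circ$ away. A rotation of the sky about the ecliptic pole shifts all orbital phases by a common angle. Hence $V_{\hat n_0}$ splits into orthogonal components of definite azimuthal number $m$. Let $V_{\mathcal S}$ be the sum of the components with $m$ in a set $\mathcal S$, and define
\begin{equation}
p_{\mathcal S}=\frac{(V_{\mathcal S},V_{\mathcal S})}{(V_{\hat n_0},V_{\hat n_0})}\,,\qquad w=\frac{V_{\mathcal S}}{(V_{\mathcal S},V_{\mathcal S})}\,.
\end{equation}
The estimator $\hat X[w]$ measures the integral of $W$ against a known beam. This beam equals one at $\hat n_0$ and contains only $m\in\mathcal S$. For $|m|>m_0$, it is blind to all $\ell\leq m_0$. For odd $m$, it is blind to all even $\ell$, as shown in appendix~\ref{app:kernel}.

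The same appendix establishes that
\begin{align}
(V_{\hat n_0},V_{\hat n_0})&\geq2c_1^2k_0\,,\qquad k_0\simeq0.03628\,,\label{K0}\\
p_{\rm odd}&\geq0.49-0.74\,\kappa^{-2/3}\,,\label{podd}\\
p_{|m|>m_0}&\geq\frac34\,\frac{(M_2-m_0^2)^2}{M_4}-0.01\qquad\text{for }16\leq m_0^2<M_2\,,\label{phigh}
\end{align}
where
\begin{equation}\label{moments}
M_2=3.59+1.198\,\kappa^2\,,\qquad M_4=39.1+31.4\,\kappa^2+4.77\,\kappa^4\,.
\end{equation}
The bound \eqref{podd} equals $0.14$ at 1~mHz and $0.27$ at 2~mHz. For $m_0=4$, the bound \eqref{phigh} equals $0.038$, $0.069$ and $0.094$ at $1.5$, $1.75$ and 2~mHz. A sizeable fraction of the information thus lies in modes that are absent from \eqref{twopoint}. The accessible $m$ grows linearly with frequency.

We express the errors in units of $W_{\rm tot}=\int d^2\hat n\,W$. Let $\eta\,\sigma^2$ be the galactic power per channel, averaged over the year. With $I_{\rm tot}=\int d^2\hat n\,I$ and $g_0=443/1024$, define
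\begin{equation}
\varrho=\frac25\,g_0\,\frac{N}{\sigma^2}\,\frac{W_{\rm tot}}{I_{\rm tot}}\,.
\end{equation}
Then $2\varrho$ is the flux-weighted mean of the squared SNR that the binaries would have on the ecliptic, against noise of level $\sigma^2$. Equation \eqref{Rmean} gives $\eta\sigma^2\leq g_0I_{\rm tot}/5$, and so $W_{\rm tot}\geq25\,\eta\varrho\,\sigma^4/(2Ng_0^2)$. Together with \eqref{K0}, this yields
\begin{equation}
\frac{N_q\,W_{\rm tot}^2}{\sigma^8}\,(V_{\hat n_0},V_{\hat n_0})\geq2.66\left(1-N_y^{-2}\right)N\eta^2\varrho^2\,.
\end{equation}

Different bands are independent. If $\eta$, $\varrho$ and $\Lambda$ are the same in all of them, an inverse-variance average replaces $Np_{\mathcal S}$ by $T\int df\,p_{\mathcal S}$. For $T=10$~yr, eq.~\eqref{variance} then gives, for any sky,
\begin{equation}\label{error}
\frac{\sigma_X}{W_{\rm tot}}\leq\frac1{\eta\varrho}\left[\frac{\Lambda}{2.63\;T\int df\,p_{\mathcal S}}\right]^{1/2}.
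\end{equation}
Our bounds give $T\int df\,p_{\rm odd}\geq6.9\times10^4$ between 1 and 2~mHz. They give $T\int df\,p_{|m|>4}\geq1.0\times10^4$ between $1.5$ and 2~mHz.

As a benchmark, we take a foreground whose peak power equals the noise and is twice its annual mean, so that $\eta_1=1/2$ and $\eta=1/4$. We take equal amplitudes within each band, for which $\Lambda$ is bounded using \eqref{etabench}. The case $\varrho=2$ corresponds to about $8\times10^4$ binaries between 1 and 2~mHz, each with ${\rm SNR}\simeq2$. The results are in table~\ref{tab:errors}. They show that the new modes can be measured when the individual binaries are far below the usual detection threshold of ${\rm SNR}=7$.

\begin{table}[h]
\centering
\begin{tabular}{ccc|cc|cc}
 & & & \multicolumn{2}{c|}{odd $\ell$} & \multicolumn{2}{c}{$|m|\geq5$}\\
$\varrho$ & source SNR & bound on $\Lambda$ & Gaussian & all terms & Gaussian & all terms\\\hline
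1 & 1.4 & 45 & $1.9\%$ & $6.3\%$ & $4.9\%$ & $17\%$\\
2 & 2.0 & 148 & $0.94\%$ & $5.7\%$ & $2.5\%$ & $15\%$\\
4 & 2.8 & 610 & $0.47\%$ & $5.8\%$ & $1.2\%$ & $15\%$
\end{tabular}
\caption{The right side of \eqref{error} for the benchmark, with $T=10$~yr. The ``all terms'' columns are upper bounds on the error. The ``Gaussian'' columns keep only $\Lambda=4$ and are not bounds on the full error.}
\label{tab:errors}
\end{table}

\section{Separating the galactic and extragalactic signals}\label{sec:separation}

No two-point analysis can separate the two backgrounds without prior information. Adding a constant to $I$ and removing it from the extragalactic intensity changes no two-point function, for any network. This is why \cite{MCP} requires templates. We now show that the higher cumulants remove this degeneracy.

Let the noise and the extragalactic background be Gaussian, so that they contribute to no cumulant above the second. We add $k$ pairs of data to the four-point function and sum each pair over channels and times:
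\begin{equation}
\mathcal C_k=\sum_{i_1,\dots,i_k}{\rm cum}\big(z_1,z_2^*,z_3,z_4^*,z_{i_1},z_{i_1}^*,\dots,z_{i_k},z_{i_k}^*\big)=\int d\Pi\,\|y\|^{2k}\,y_1y_2^*y_3y_4^*\,.
\end{equation}
Since the amplitudes are bounded, there is a number $\mathcal E$ with $\|y\|^2\leq\mathcal E$ for all binaries. The binomial theorem gives
\begin{equation}\label{series}
\sum_{k=1}^K\binom Kk\frac{(-1)^{k-1}}{\mathcal E^k}\,\mathcal C_{k-1}=\int d\Pi\left[1-\left(1-\frac{\|y\|^2}{\mathcal E}\right)^K\right]\frac{y_1y_2^*y_3y_4^*}{\|y\|^2}\,.
\end{equation}
The bracket lies in $[0,1]$ and tends to one as $K\to\infty$. The remaining factor is bounded in modulus by $\|y\|^2$, which is integrable. Moreover $\|y\|^2=Na^2\mathcal R$. By dominated convergence,
\begin{equation}
\lim_{K\to\infty}\,N\sum_{k=1}^K\binom Kk\frac{(-1)^{k-1}}{\mathcal E^k}\,\mathcal C_{k-1}=V^{1/\mathcal R}[I]\,.
\end{equation}
The result of section~\ref{sec:unique}, with $\gamma=1/\mathcal R$, shows that the right side determines $I$.

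Hence \emph{the cumulants of the LISA data in one band determine the galactic amplitude $\Omega_G$ and every coefficient $\delta^{GW}_{\ell m}$ in that band}. No knowledge of the morphology, the spectra, the amplitude distribution or the noise level is needed. At finite $K$, eq.~\eqref{series} counts the sources with $\|y\|^2\gg\mathcal E/K$ and omits the much fainter ones. The separation is thus based on the flux per source, which is far smaller for extragalactic binaries.

Once $I$ is known, so is the galactic contribution to every two-point function. The extragalactic amplitude $\Omega_B$ in the band then follows from \eqref{twopoint} if the instrumental noise is known. Otherwise it follows from the LISA--Taiji cross-correlation, wherever the isotropic overlap function is non-zero. If $W/I$ is independent of direction, the fourth order is enough. In that case $W$ gives the morphology, and the annual modulation of \eqref{twopoint}, assumed non-zero, fixes its normalization when the noise is stationary.

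\section{Conclusions}\label{sec:conclusions}

The weak constraints on the galaxy map found in \cite{MCP} are a property of the two-point function. For a foreground of long-lived discrete sources, the same LISA data also contain visibilities on baselines almost six times longer than the LISA--Taiji distance. We have shown that they determine the complete map of squared fluxes, that their estimator needs no noise model, and that odd and high multipoles carry a sizeable part of the information. We have also shown that the higher cumulants determine the intensity map. This removes, in principle, the templates needed to separate the galactic and extragalactic signals.

The error bounds apply to $W$. The series \eqref{series} involves cumulants of growing order, and we have not shown that it is competitive in a mission of finite length. Table~\ref{tab:errors} refers to two filtered parts of the map in an analytic benchmark, and is not a population-synthesis forecast. Marginalized errors on individual multipoles require a numerical inversion of \eqref{Fmatrix}, which we have not performed.

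The model also has three idealizations.
\begin{itemize}
\item We have assumed that removing the loud binaries leaves an undistorted Poisson population with isotropic orientations. A real subtraction depends on the noise and on the inclination. This matters more here than at second order, because $W$ favours the sources near the threshold. Catalogues such as the one studied in \cite{Cravioglio} could be used to quantify the effect.
\item A frequency drift multiplies each source's contribution to \eqref{fourpoint} by $\exp[2\pi i\dot f\,(t_{j_2}-t_{j_1})(t_{j_4}-t_{j_1})]$. The rms phase over the quadruples is $2\pi\dot fT^2/\sqrt{210}$. For a chirp mass of $0.3\,M_\odot$ and $T=10$~yr, it is $0.03$ at 1~mHz and $0.4$ at 2~mHz. At higher frequencies the time lags should be restricted.
\item Narrow instrumental lines violate the independence of the noise samples, and the bands containing them should be excluded.
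\end{itemize}

\appendix

\section{Antenna patterns}\label{app:antenna}

At orbital phase $\alpha$, the plane of the constellation, inclined by $60^\circ$ to the ecliptic, is spanned by
\begin{equation}
\vec e_1=\left(\tfrac12\cos\alpha,\tfrac12\sin\alpha,\tfrac{\sqrt3}2\right),\qquad\vec e_2=(-\sin\alpha,\cos\alpha,0)\,.
\end{equation}
In the long-wavelength limit, and up to a common normalization, the channel $z_O$ responds to the tensor $\vec m_O\otimes\vec m_O$, where $\vec m_O=(\vec e_1+iO\vec e_2)/\sqrt2$. Hence $u_O=\sum_\lambda h_\lambda\,d_{O\lambda}^2$, with $d_{O\lambda}=\vec m_O\cdot\vec\epsilon_\lambda$. Writing $c=\cos\theta$, we have
\begin{equation}\label{dOl}
d_{O\lambda}=\frac14\left[\left(\tfrac12-O\right)(c+\lambda)\,e^{i\chi}-\sqrt3\sin\theta+\left(\tfrac12+O\right)(c-\lambda)\,e^{-i\chi}\right].
\end{equation}
For $O=+1$, the harmonics used in section~\ref{sec:unique} are
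\begin{align}
U_2&=\frac1{64}\sum_\lambda h_\lambda(c+\lambda)^2\,,&U_1&=\frac{\sqrt3\sin\theta}{16}\sum_\lambda h_\lambda(c+\lambda)\,,\nonumber\\
U_{-2}&=\frac9{64}\sum_\lambda h_\lambda(c-\lambda)^2\,,&U_{-1}&=-\frac{3\sqrt3\sin\theta}{16}\sum_\lambda h_\lambda(c-\lambda)\,.\label{Uq}
\end{align}
The zeroth harmonic is $\frac9{32}\sin^2\theta\,(h_R+h_L)$ in both channels. Summing the squared moduli of all harmonics of both channels gives
\begin{equation}\label{Rmean}
\mathcal R=\frac{443-78c^2-37c^4}{1024}\,H-\frac{37}{512}\sin^4\theta\;{\rm Re}\,(h_R^*h_L)\,.
\end{equation}
It follows that $\frac{291}{1024}H\leq\mathcal R\leq\frac{15}{32}H$ and $\E\mathcal R\leq\frac25g_0$. Since $H\geq1/8$, the weight $1/\mathcal R$ is bounded and analytic in $\theta$. It also has the two symmetries used in section~\ref{sec:unique}.

\section{Variance of the estimator}\label{app:variance}

We set $\sigma=1$ and write $\hat X=\sum\omega^*z_1z_2^*z_3z_4^*$, where the sum runs over channels and quadruples. The counting in section~\ref{sec:detector} gives $\|\omega\|^2\leq(w,w)/N_q$.

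The moment $\langle\hat X\hat X^*\rangle$ is a sum, over partitions of its eight factors, of products of cumulants. Each block must contain equal numbers of $z$ and $z^*$. A block of size two inside $\hat X$ or inside $\hat X^*$ vanishes, because the four times are distinct. The partition that separates $\hat X$ from $\hat X^*$ gives $|\langle\hat X\rangle|^2$. In every other partition, each block has $k\geq1$ factors from $\hat X$ and $k'\geq1$ from $\hat X^*$. We regard such a block as an operator from $k'$ indices to $k$ indices. The contribution of the partition is then at most $\|\omega\|^2$ times the product of the operator norms.

A $(1,1)$ block is the total covariance, whose norm is at most one. The larger blocks come from the binaries alone, and have the form $\int d\Pi\,y^{\otimes k}(y^{\otimes k'})^\dagger$ with some factors conjugated. Let $D$ be a tensor with $k$ indices, viewed as a matrix acting on one of them. The Cauchy--Schwarz inequality gives
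\begin{equation}
\int d\Pi\,\big|D\cdot y^{\otimes k}\big|^2\leq\int d\Pi\,\|y\|^{2k-2}\,\|Dy\|^2\leq\eta_k\sum|D|^2\,.
\end{equation}
The last step uses that $\int d\Pi\,\|y\|^{2k-2}yy^\dagger$ is diagonal in time. Conjugated factors do not change the bound. A second application of Cauchy--Schwarz shows that a $(k,k')$ block has norm at most $\sqrt{\eta_k\eta_{k'}}$. The surviving partitions are the following.
\begin{center}
\begin{tabular}{lll}
blocks & number & bound on the norm\\\hline
$(1,1)^4$ & $2\times2=4$ & $1$\\
$(2,2)(1,1)^2$ & $16+2+2=20$ & $\eta_2$\\
$(2,2)^2$ & $8+1=9$ & $\eta_2^2$\\
$(3,1)(1,3)$ & $4\times2=8$ & $\eta_1\eta_3$\\
$(3,3)(1,1)$ & $8$ & $\eta_3$\\
$(4,4)$ & $1$ & $\eta_4$
\end{tabular}
\end{center}
In the second row, the three terms correspond to a $(2,2)$ block that takes $zz^*$, $zz$ or $z^*z^*$ from $\hat X$. In the third row, $\hat X$ is split either into two mixed pairs or into $zz$ and $z^*z^*$. Adding the rows gives \eqref{variance}.

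For equal amplitudes, appendix~\ref{app:antenna} gives $\|y\|^2\leq\frac{15}{32}Na^2H\leq2.709\,\varrho H$. We also have $\E[H^{k-1}h_\lambda h_{\lambda'}^*]=\frac12\delta_{\lambda\lambda'}\E H^k$. Therefore $\eta_k\leq\eta_1(2.709\varrho)^{k-1}\E H^k/\E H$. The beta integrals $\E H^2\simeq0.2254$, $\E H^3\simeq0.1548$ and $\E H^4\simeq0.1179$ yield
\begin{equation}\label{etabench}
\eta_2\leq1.53\,\eta_1\varrho\,,\qquad\eta_3\leq2.84\,\eta_1\varrho^2\,,\qquad\eta_4\leq5.87\,\eta_1\varrho^3\,.
\end{equation}

\section{Information in the odd and high multipoles}\label{app:kernel}

Take two sources with independent orientations, and let $\tilde y(\alpha)=u\,e^{i\kappa\sin\theta\cos\chi}$ and $\tilde y'(\alpha)$ be their modulations. Let $o_p$ be the Fourier coefficients in $\alpha$ of $\tilde y'^\dagger\tilde y$. Averaging over the orbital phases, subject to $\alpha_{j_1}+\alpha_{j_3}=\alpha_{j_2}+\alpha_{j_4}$, gives
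\begin{equation}\label{kernel}
\mathcal K(\hat n',\hat n)\equiv(V_{\hat n'},V_{\hat n})=\E\sum_p|o_p|^4\,.
\end{equation}
Reversing both directions and conjugating both polarization tensors conjugates $\tilde y'^\dagger\tilde y$, and preserves the distribution of orientations. Hence $\mathcal K(-\hat n',-\hat n)=\mathcal K(\hat n',\hat n)$. The odd-$m$ part of $V_{\hat n_0}$ is $(V_{\hat n_0}-V_{-\hat n_0})/2$. Its beam is proportional to $\mathcal K(\hat n_0,\hat n)-\mathcal K(\hat n_0,-\hat n)$, and so contains only odd $\ell$.

\paragraph{The kernel on the ecliptic.}
Consider two directions on the ecliptic separated by an angle $\Delta$. By the definition of $p_{\mathcal S}$,
\begin{equation}\label{Kfourier}
\mathcal K(\Delta)=\mathcal K(0)\sum_mp_m\cos m\Delta\,.
\end{equation}
At $\theta=\pi/2$, eq.~\eqref{dOl} factorizes as
\begin{equation}
d_{-R}=\tfrac18\big(\sqrt3e^{i\chi/2}-e^{-i\chi/2}\big)^2\,,\qquad d_{+R}=-\tfrac18\big(e^{i\chi/2}+\sqrt3e^{-i\chi/2}\big)^2\,,\qquad d_{OL}=d_{-O,R}^*\,.
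\end{equation}
We measure $\chi$ from the midpoint of the two directions, and set $C=\cos\frac\Delta2$, $S=\sin\frac\Delta2$, $\mu=\frac{\sqrt3}2\cos\chi$ and $\nu=\frac{\sqrt3}2\sin\chi$. Then $\tilde y'^\dagger\tilde y=\sum h_{\lambda'}'^*h_\lambda\,\Gamma_{\lambda'\lambda}\,e^{-2i\kappa S\sin\chi}$, with
\begin{align}
\Gamma_{RR}=\Gamma_{LL}^*&=\tfrac18\left[C^4+6C^2\left(\mu-\tfrac i2S\right)^2+\left(\mu-\tfrac i2S\right)^4\right],\nonumber\\
\Gamma_{LR}=\Gamma_{RL}^*&=\tfrac1{16}\left[\left(\tfrac12C+i(\nu+S)\right)^4+\left(\tfrac12C+i(\nu-S)\right)^4\right].
\end{align}
Let $o_{\lambda'\lambda}$ denote the $p$-th Fourier coefficient of $\Gamma_{\lambda'\lambda}e^{-2i\kappa S\sin\chi}$. The products $h_R^2$, $h_Rh_L$ and $h_L^2$ are orthogonal under the average over $\psi$, so
\begin{align}
\E|o_p|^4={}&c_1^2\sum_{\lambda'\lambda}|o_{\lambda'\lambda}|^4+4c_1c_2\big(|o_{RR}|^2+|o_{LL}|^2\big)\big(|o_{RL}|^2+|o_{LR}|^2\big)\nonumber\\
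&+4c_2^2\,|o_{RR}o_{LL}+o_{RL}o_{LR}|^2\,.
\end{align}
Since $\Gamma_{RR}$ is even in $\chi$, the sums $\sum_p|o_{RR}|^4$ and $\sum_p|o_{LL}|^4$ are equal. We call them $k_\parallel$, and call $k_\perp$ the larger of the two mixed sums. With $c_2/c_1=1/70$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{sandwich}
k_\parallel\leq\frac{\mathcal K}{2c_1^2}\leq k_\parallel+k_\perp+\frac8{70}\sqrt{k_\parallel k_\perp}+\frac2{70^2}\left(\sqrt{k_\parallel}+\sqrt{k_\perp}\right)^2.
\end{equation}

At $\Delta=0$ we have $\Gamma_{RR}=g\equiv(1+6\mu^2+\mu^4)/8$. Its Fourier coefficients are
\begin{equation}
g_0=\frac{443}{1024}\,,\qquad g_{\pm2}=\frac{81}{512}\,,\qquad g_{\pm4}=\frac9{2048}\,.
\end{equation}
Thus $k_\parallel(0)=k_0\equiv\sum_pg_p^4\simeq0.036281$, which proves \eqref{K0}. Equation \eqref{sandwich} has a further consequence. If one of $k_\parallel,k_\perp$ is at most $0.13^4$, and the other, $k$, is at most $k_0$, then
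\begin{equation}\label{simple}
\frac{\mathcal K(\Delta)}{\mathcal K(0)}\leq\frac k{k_0}+0.02\,.
\end{equation}
By Parseval's identity, the first condition holds whenever the corresponding $|\Gamma|$ does not exceed $0.13$.

\paragraph{Odd multipoles.}
At $\Delta=\pi$ we have $|\Gamma_{RR}|=(\mu^2+\frac14)^2/8\leq1/8$, while $\Gamma_{RL}$ equals $g$ with $\mu$ replaced by $\nu$. Each $o_{RL}$ is then a sum of Bessel functions $J_r(2\kappa)$ with coefficients $\pm g_q$. We use Landau's inequality \cite{Landau}, $|J_r(x)|\leq0.7858\,x^{-1/3}$ for $r\geq0$ and $x>0$, together with Parseval's identity:
\begin{equation}
k_\perp\leq\Big[0.7858\,(2\kappa)^{-1/3}\sum_qg_q\Big]^2\sum_qg_q^2\leq1.47\,\kappa^{-2/3}k_0\,.
\end{equation}
Here $\sum g_q\simeq0.75781$ and $\sum g_q^2\simeq0.23725$. Whenever the right side of \eqref{podd} is positive, we have $k_\perp<k_0$, so \eqref{simple} applies. Then $p_{\rm odd}=\frac12[1-\mathcal K(\pi)/\mathcal K(0)]$ gives \eqref{podd}.

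\paragraph{High multipoles.}
The function $k_\parallel(\Delta)$ is the overlap of a purely right-handed visibility with a rotated copy of itself. It is therefore of the form $k_0\sum_m\pi_m\cos m\Delta$, where $\pi_m$ is a probability distribution. We obtain its moments by expanding in $S$. First,
\begin{gather}
\Gamma_{RR}=g-iSa_1-S^2a_2+iS^3a_3+S^4a_4\,,\nonumber\\
8a_1=6\mu+2\mu^3\,,\qquad8a_2=\tfrac72+\tfrac{15}2\mu^2\,,\qquad8a_3=\tfrac{13}2\mu\,,\qquad8a_4=\tfrac{41}{16}\,.
\end{gather}
With $\tau=2\kappa\sin\chi$, we write $\Gamma_{RR}e^{-iS\tau}=g+\sum_{r\geq1}S^rF_r$, where
\begin{gather}
F_1=-i(a_1+g\tau)\,,\qquad F_2=-\left(a_2+a_1\tau+\tfrac12g\tau^2\right),\nonumber\\
F_4=a_4+a_3\tau+\tfrac12a_2\tau^2+\tfrac16a_1\tau^3+\tfrac1{24}g\tau^4\,.
\end{gather}
Each $F_r$ contains only harmonics with the parity of $r$. Hence
\begin{align}
k_\parallel={}&k_0+4S^2\sum_pg_p^3\,{\rm Re}F_{2,p}\nonumber\\
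&+S^4\sum_p\Big[4g_p^3\,{\rm Re}F_{4,p}+6g_p^2({\rm Re}F_{2,p})^2+2g_p^2({\rm Im}F_{2,p})^2+|F_{1,p}|^4\Big]+O(S^6)\,.
\end{align}
The required Fourier coefficients are
\begin{align}
F_{2,0}&=-0.78906-0.27441\kappa^2\,,&F_{4,0}&=0.32031+0.61328\kappa^2+0.05579\kappa^4\,,\nonumber\\
{\rm Re}F_{2,\pm2}&=-0.17578+0.06030\kappa^2\,,&{\rm Re}F_{4,\pm2}&=-0.21875\kappa^2-0.02669\kappa^4\,,\nonumber\\
|F_{1,\pm1}|^2&=0.14873+0.07530\kappa^2\,,&|F_{1,\pm3}|^2&=0.00041+0.02366\kappa^2\,,
\end{align}
and $|{\rm Im}F_{2,\pm2}|=0.36535\kappa$. The harmonics $|p|\geq4$ change each coefficient below by less than $2\times10^{-6}$. We find
\begin{equation}
k_\parallel=k_0-(0.26112+0.08696\kappa^2)\,S^2+(0.8564+0.7298\kappa^2+0.11534\kappa^4)\,S^4+O(S^6)\,.
\end{equation}
Comparison with $\cos m\Delta=1-2m^2S^2+\frac23m^2(m^2-1)S^4+\dots$ gives $\sum\pi_mm^2\geq M_2$ and $\sum\pi_mm^4\leq M_4$, with the values in \eqref{moments}. Since $\cos x\leq1-x^2/2+x^4/24$ for all $x$,
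\begin{equation}\label{kpar}
\frac{k_\parallel}{k_0}\leq1-\frac{M_2\Delta^2}2+\frac{M_4\Delta^4}{24}\,.
\end{equation}

Now choose $\Delta^2=6(M_2-m_0^2)/M_4$. For $m_0\geq4$, this gives $\Delta<0.17$ at every $\kappa$, and so $S<0.085$. Then
\begin{equation}
|\Gamma_{RL}|\leq\tfrac1{16}\sum_\pm\left[\tfrac14+\Big(\tfrac{\sqrt3}2\pm0.085\Big)^2\right]^2<0.13\,,
\end{equation}
and \eqref{simple} applies with $k=k_\parallel$. On the other hand, \eqref{Kfourier} implies
\begin{equation}
1-\frac{\mathcal K(\Delta)}{\mathcal K(0)}\leq\frac{m_0^2\Delta^2}2+2\,p_{|m|>m_0}\,.
\end{equation}
Combining this with \eqref{simple} and \eqref{kpar}, we obtain
\begin{equation}
2\,p_{|m|>m_0}\geq\frac{(M_2-m_0^2)\Delta^2}2-\frac{M_4\Delta^4}{24}-0.02=\frac32\,\frac{(M_2-m_0^2)^2}{M_4}-0.02\,,
\end{equation}
which is \eqref{phigh}.

\end{document}
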